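\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gradient estimate for random step size tug-of-war]{A short proof of the gradient estimate for random step size tug-of-war}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Attouchi, Luiro and Parviainen that value functions of the random step size tug-of-war with noise are locally Lipschitz, uniformly in the step size. The oscillation over a ball, as a function of the center and the radius, satisfies a linear inequality at all scales, and one comparison with an explicit barrier finishes the proof. For boundary values within $\delta$ of a plane of slope $\nu$, the same argument gives the bound $|Du_\eps|\le|\nu|+C\delta$, which their paper left open. Strong convergence of the gradients follows.
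\end{abstract}

\maketitle

\section{Introduction}

Value functions of tug-of-war games can be discontinuous, so their regularity estimates usually carry an error depending on the step size. Attouchi, Luiro and Parviainen \cite{ALP} discovered that the error disappears when the step size is random. In this paper we derive their theorem, in a sharper form, from an elementary maximum principle.

Tug-of-war was linked to the infinity Laplacian by Peres, Schramm, Sheffield and Wilson \cite{PSSW}, and its noisy version to the $p$-Laplacian by Peres and Sheffield \cite{PS}. The game of \cite{ALP} modifies the one of Manfredi, Parviainen and Rossi \cite{MPR}. Its dynamic programming principle (DPP) reads
\begin{equation}\label{dpp}
u(x)=\frac{\alpha}{2\eps}\int_0^\eps\Big(\sup_{B_s(x)}u+\inf_{B_s(x)}u\Big)\,ds+\beta\fint_{B_\eps(x)}u(y)\,dy,
\end{equation}
where $\alpha,\beta>0$ and $\alpha+\beta=1$.

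The main theorem of that paper, \cite[Theorem 3.2]{ALP}, is a local Lipschitz bound for the value function $u_\eps$ that does not depend on $\eps$. The proof given there, which is the only one we know of, has two stages. Distances above $\eps$ are treated with the cancellation strategy and the cylinder walk of Luiro, Parviainen and Saksman \cite{LPS13}. This involves three stopping rules, a solution of an auxiliary elliptic equation, and an exit time estimate that controls the accumulated Taylor errors. Distances below $\eps$ are then treated by inserting the first estimate into the DPP. A separate argument, with a new barrier, shows that if the boundary values are within $\delta$ of a plane of slope $\nu$, then
\[
|u_\eps(x)-u_\eps(y)|\le(|\nu|+C\delta)|x-y|+(5|\nu|+C\delta)\eps,
\]
see \cite[Theorem 4.2]{ALP}. The authors point out that this falls short of the bound $|Du_\eps|\le|\nu|+C\delta$, which is the one relevant to strong convergence.

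In Theorem \ref{thm:main} we prove both results at once, without the term in $\eps$ and with an explicit constant. The idea is to take as the unknown the oscillation $W(z,t)$ of $u_\eps$ over the ball $B_t(z)$, extended as an \emph{odd} function of $t$. The DPP and the triangle inequality give
\begin{equation}\label{intro-linear}
W(z,t)\le\alpha\fint_{t-\eps}^{t+\eps}W(z,s)\,ds+\beta\fint_{B_\eps(z)}W(\zeta,t)\,d\zeta
\end{equation}
for positive radii $t$, however small. For $t<\eps$ the negative radii cancel a part of the first integral, and what remains still has a nonnegative kernel. Hence $W$ can be compared with a piecewise polynomial barrier that vanishes at $t=0$. The argument needs no strategies, stopping times or Taylor expansions. In Section \ref{sec:plane} we deduce the bound $|Du_\eps|\le|\nu|+C\delta$, and improve the weak convergence of the gradients in \cite[Theorem 3.3]{ALP} to strong convergence.

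Several ingredients come from earlier work. The right hand side of \eqref{intro-linear} is the transition operator of the cylinder walk in \cite{ALP}. For $t\ge\eps$ the inequality is an analytic form of the cancellation strategy of \cite{LPS13}, and the use of overlapping balls below the scale $\eps$ is due to \cite{ALP}. Armstrong and Smart \cite{AS} obtained difference inequalities for infinity harmonic functions by taking maxima and minima over balls. Comparing an odd function with a quadratic barrier is a classical way to bound the gradient for Poisson's equation, see \cite[Section 3.4]{GT}, and our barrier is modeled on that one. What we add is the inequality \eqref{intro-linear} at all scales and the adaptation of the barrier to it.

Another approach to the regularity of games is the coupling method \cite{LP,ALPR}. It covers more general games, and gives estimates with an error depending on $\eps$. Expositions of the existing methods can be found in \cite{Par,AMP,PW}.

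\section{The game with random step size}\label{sec:game}

Let $\Om\subset\R^n$ be a bounded domain, and let $\eps>0$, $\alpha\in(0,1)$ and $\beta=1-\alpha$. The choice made in \cite{ALP} is $\alpha=(p-2)/(n+p)$ with $2<p<\infty$. All balls are open, and
\[
\Gamma_\eps=\{x\in\R^n\setminus\Om:\dist(x,\partial\Om)\le\eps\},\qquad\Om_\eps=\Om\cup\Gamma_\eps.
\]

\subsection{Rules}
Fix a bounded Borel function $F:\Gamma_\eps\to\R$ and a starting point $x_0\in\Om$. Suppose that the token is at $x_{k-1}\in\Om$. With probability $\beta$, its next position $x_k$ is drawn uniformly from $B_\eps(x_{k-1})$. With probability $\alpha$, a radius $s$ is drawn uniformly from $(0,\eps)$, and a fair coin decides which of two players selects $x_k\in B_s(x_{k-1})$. At the first time $\tau$ with $x_\tau\in\Gamma_\eps$, Player I receives $F(x_\tau)$ from Player II. The strategies $S_\I$ and $S_\II$ are Borel functions of the history and the current radius. When
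\[
\sup_{S_\I}\inf_{S_\II}\E^{x_0}_{S_\I,S_\II}[F(x_\tau)]=\inf_{S_\II}\sup_{S_\I}\E^{x_0}_{S_\I,S_\II}[F(x_\tau)],
\]
this number is the \emph{value} $u_\eps(x_0)$. On $\Gamma_\eps$ we set $u_\eps=F$.

\subsection{The DPP}
By a \emph{solution in $\Om$} we mean a bounded Borel function $u:\Om_\eps\to\R$ that satisfies \eqref{dpp} at every $x\in\Om$. A solution in $\Om$ restricts to a solution in any subdomain. The game enters only through the following standard fact, which is also the starting point of \cite{ALP}. We recall its proof in Appendix \ref{app}.

\begin{lemma}\label{lem:value}
The game has a value, and $u_\eps$ is the unique solution in $\Om$ that equals $F$ on $\Gamma_\eps$.
\end{lemma}

\section{Existence and boundedness of the gradient}\label{sec:gradient}

Throughout this section $u$ is a solution in $\Om$, and $\nu\in\R^n$, $b\in\R$ and $\delta>0$ are such that
\begin{equation}\label{flat}
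|u(x)-\nu\cdot x-b|\le\delta\qquad\text{for all }x\in\Om_\eps.
\end{equation}
For \cite[Theorem 3.2]{ALP} alone, one can take $\nu=0$ and $b=0$. We extend $u$ by $\nu\cdot x+b$ outside $\Om_\eps$, and define for $z\in\R^n$ and $t>0$
\[
W(z,t)=\sup_{B_t(z)}u-\inf_{B_t(z)}u,\qquad V(z,t)=W(z,t)-2|\nu|t.
\]
Since the balls are open, these functions are lower semicontinuous and hence Borel. By \eqref{flat}, $V\le2\delta$ everywhere.

We use two order preserving linear operators and one weight:
\begin{gather*}
Kf(z,t)=\frac1{2\eps}\int_{|t-\eps|}^{t+\eps}f(z,s)\,ds,\qquad Af(z,t)=\fint_{B_\eps(0)}f(z+h,t)\,dh,\\
\psi(t)=\min\{1,t/\eps\}.
\end{gather*}
Integrating $1$, $s$ and $s^2$, we find
\begin{equation}\label{moments}
K1=\psi,\qquad Kt=t,\qquad K(t^2)\ge t^2+\frac{\eps^2}{3}\psi.
\end{equation}
Indeed, the two sides of the last inequality differ by $\frac{\eps^2}{3}\psi(1-\psi)(2-\psi)$.

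\begin{lemma}\label{lem:osc}
If $B_t(z)\subset\Om$, then at the point $(z,t)$ we have
\begin{align}
V&\le\alpha KV+\beta AV,\label{sub}\\
V&\le2n\delta\psi.\label{crude}
\end{align}
If $t\ge\eps$, then \eqref{crude} holds for every $z\in\R^n$.
\end{lemma}

\begin{proof}
Let $x,y\in B_t(z)$. By the DPP, $u(x)-u(y)=\alpha I+\beta J$, where
\begin{align*}
I&=\frac1{2\eps}\int_0^\eps\Big[\Big(\sup_{B_s(x)}u-\inf_{B_s(y)}u\Big)+\Big(\inf_{B_s(x)}u-\sup_{B_s(y)}u\Big)\Big]\,ds,\\
J&=\fint_{B_\eps(0)}\big(u(x+h)-u(y+h)\big)\,dh.
\end{align*}

\noindent\textbf{Step 1: The linear inequality.}
The balls $B_s(x)$ and $B_s(y)$ both lie in $B_{t+s}(z)$. They both meet $B_{t-s}(z)$ if $s<t$, and they both contain $B_{s-t}(z)$ if $s>t$. Therefore
\begin{align*}
\sup_{B_s(x)}u-\inf_{B_s(y)}u&\le W(z,t+s),\\
\inf_{B_s(x)}u-\sup_{B_s(y)}u&\le
\begin{cases}
W(z,t-s)&\text{if }s<t,\\
-W(z,s-t)&\text{if }s>t.
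\end{cases}
\end{align*}
If $W$ is extended as an odd function of the radius, the last bound is $W(z,t-s)$ in both cases. An odd function has zero integral from $t-\eps$ to $|t-\eps|$, so
\begin{equation}\label{tug}
I\le\frac1{2\eps}\int_{t-\eps}^{t+\eps}W(z,s)\,ds=KW(z,t)=2|\nu|t+KV(z,t).
\end{equation}
Since $x+h$ and $y+h$ belong to $B_t(z+h)$, we also have
\[
J\le AW(z,t)=2|\nu|t+AV(z,t).
\]
Taking the supremum of $\alpha I+\beta J$ over $x$ and $y$ gives \eqref{sub}.

\smallskip
\noindent\textbf{Step 2: The rough bound.}
For $t\ge\eps$, \eqref{crude} follows from $V\le2\delta$. Let $t<\eps$. By \eqref{tug} and $K1=\psi$, we have $I\le2|\nu|t+2\delta\psi$. The affine function $\nu\cdot x+b$ contributes at most $2|\nu|t$ to $J$. The rest of $u$ is bounded by $\delta$, and its integrals over $B_\eps(x)$ and $B_\eps(y)$ cancel on the common subset $B_{\eps-t}(z)$. Thus
\[
J\le2|\nu|t+2\delta\big(1-(1-\psi)^n\big)\le2|\nu|t+2n\delta\psi,
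\]
and \eqref{crude} follows on taking the supremum again.
\end{proof}

We now compare $V$ with a barrier. The second assertion below contains \cite[Theorem 3.2]{ALP}, where it is assumed in addition that $r>\eps$.

\begin{theorem}\label{thm:main}
Let $u$ be a solution in $\Om$ satisfying \eqref{flat}. If $x,y\in\Om$, $r>0$ and $B_{3r}(\frac{x+y}2)\subset\Om$, then
\begin{equation}\label{main}
|u(x)-u(y)|\le\Big(|\nu|+\frac{9n\delta}{\alpha r}\Big)|x-y|.
\end{equation}
In particular, let $u_\eps$ be a value function, let $B_{5r}(z_0)\subset\Om$, and put $C=\frac{9n}{\alpha r}\sup_{\Om_\eps}|u_\eps|$. Then
\[
|u_\eps(x)-u_\eps(y)|\le C|x-y|\qquad\text{for all }x,y\in B_{2r}(z_0),
\]
and almost everywhere in $B_{2r}(z_0)$ the gradient exists and satisfies $|Du_\eps|\le C$.
\end{theorem}

\begin{proof}
Place the origin at $(x+y)/2$. Since $|u(x)-u(y)|\le2|\nu|t+V(0,t)$ for every $t>|x-y|/2$, the estimate \eqref{main} will follow from
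\begin{equation}\label{goal}
V(0,t)\le\frac{18n\delta}{\alpha r}\,t\qquad\text{for all }t>0.
\end{equation}
This is clear from $V\le2\delta$ if $t\ge r$, and from \eqref{crude} if $t<r\le\eps$. It remains to prove it for $t<r$ when $\eps<r$.

Write $Q_\rho=B_\rho(0)\times(0,\rho)$. As $B_{3r}(0)\subset\Om$ and $\eps<r$, Lemma \ref{lem:osc} gives \eqref{sub} in $Q_r$ and \eqref{crude} in $Q_{2r}$. At points of $Q_r$, the operators $K$ and $A$ only involve values in $Q_{2r}$.

\smallskip
\noindent\textbf{Step 1: The barrier.}
Let
\[
\Phi(z,t)=c\Big(\psi(t)|z|^2+\frac3\alpha\,t(3r-t)\Big),\qquad c=\frac{2n\delta}{r^2}.
\]
Both terms are nonnegative in $Q_{2r}$. In $Q_{2r}\setminus Q_r$ we have $|z|\ge r$ or $t(3r-t)\ge r^2$, so \eqref{crude} gives
\begin{equation}\label{boundary}
V\le cr^2\psi\le\Phi\qquad\text{in }Q_{2r}\setminus Q_r.
\end{equation}
From \eqref{moments} and $K\psi\le K1=\psi$ we get $K\Phi\le\Phi-c\eps^2\psi/\alpha$. From $A(|z|^2)\le|z|^2+\eps^2$ we get $A\Phi\le\Phi+c\eps^2\psi$. Hence
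\begin{equation}\label{super}
\alpha K\Phi+\beta A\Phi\le\Phi-\alpha c\eps^2\psi.
\end{equation}

\noindent\textbf{Step 2: Comparison.}
The number $m=\sup_{Q_{2r}}(V-\Phi)$ is at most $2\delta$. Suppose that $m>0$. By \eqref{sub}, \eqref{super} and $K1=\psi$, at every point of $Q_r$ we have
\begin{align*}
V-\Phi&\le\alpha\psi m+\beta m-\alpha c\eps^2\psi\\
&=m-\alpha\big((1-\psi)m+\psi c\eps^2\big)\le m-\alpha\min\{m,c\eps^2\}.
\end{align*}
Together with \eqref{boundary}, this contradicts the definition of $m$. Thus $V(0,t)\le\Phi(0,t)\le9crt/\alpha$ for $t<r$, which proves \eqref{goal} and \eqref{main}.

\smallskip
Finally, $u_\eps$ is a solution by Lemma \ref{lem:value}, and $B_{3r}(\frac{x+y}2)\subset B_{5r}(z_0)$ whenever $x,y\in B_{2r}(z_0)$. The second assertion therefore follows from \eqref{main} with $\nu=0$, $b=0$ and $\delta\downarrow\sup_{\Om_\eps}|u_\eps|$, and from Rademacher's theorem.
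\end{proof}

\begin{remark}
If $r>\eps$, we may apply \eqref{main} in the domain $B_{4r}(z_0)$, with $2r/3$ in place of $r$. The second assertion then holds with $C=\frac{27n}{2\alpha r}\sup_{B_{5r}(z_0)}|u_\eps|$. Since $u_\eps$ is continuous in $\Om$, it does not matter whether the norm $\|u_\eps\|_{L^\infty(\Om_\eps)}$ in \cite[Theorem 3.2]{ALP} is read as a supremum or as an essential supremum.
\end{remark}

\section{Lipschitz estimate near a plane and strong convergence}\label{sec:plane}

The coefficient of $|\nu|$ in \eqref{main} is exactly one. This has two consequences, the first of which removes the error term from \cite[Theorem 4.2]{ALP}.

\begin{theorem}\label{thm:plane}
Let $u_\eps$ be the value function with boundary values $F$, where $|F(x)-\nu\cdot x-b|\le\delta$ on $\Gamma_\eps$ for some $\nu\in\R^n$, $b\in\R$ and $\delta>0$. If $B_{5r}(z_0)\subset\Om$, then $u_\eps$ satisfies \eqref{main} for all $x,y\in B_{2r}(z_0)$, and
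\[
|Du_\eps|\le|\nu|+\frac{9n\delta}{\alpha r}\qquad\text{a.e. in }B_{2r}(z_0).
\]
\end{theorem}

\begin{proof}
The affine functions $\nu\cdot x+b\pm\delta$ are solutions, so they are value functions by Lemma \ref{lem:value}. The value is monotone in the payoff, and hence $u_\eps$ lies between them. Now Theorem \ref{thm:main} applies.
\end{proof}

The second consequence is the one anticipated in \cite[Section 4]{ALP}. The use of gradient bounds near a plane goes back to the work of Evans and Smart \cite{ES} on the infinity Laplacian. Koch, Zhang and Zhou \cite{KZZ} use such a bound to prove strong convergence in that setting.

\begin{theorem}\label{thm:strong}
Fix $\alpha$, let $\eps_j\to0$, and let $u_j$ be solutions in $\Om$ with $\eps=\eps_j$. If $u_j\to u$ locally uniformly in $\Om$, then $u$ is locally Lipschitz and
\[
Du_j\to Du\qquad\text{strongly in }L^q_{\mathrm{loc}}(\Om)\text{ for every }1\le q<\infty.
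\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:main}, applied in small balls, shows that the $u_j$ are locally Lipschitz with bounds independent of $j$ for large $j$. Hence $u$ is locally Lipschitz. Moreover, in any ball $B\Subset\Om$ the gradients $Du_j$ are uniformly bounded and converge to $Du$ as distributions, and thus weakly in $L^2(B)$.

At almost every $z\in\Om$, the function $u$ and all the $u_j$ are differentiable. Fix such a point, let $\ell(x)=u(z)+Du(z)\cdot(x-z)$, and let $\eta>0$. Choose $r$ so small that $B_{4r}(z)\Subset\Om$ and $|u-\ell|\le\eta r$ in $B_{4r}(z)$. For large $j$ we have $\eps_j<r$ and $|u_j-\ell|\le2\eta r$ in this ball. Applying \eqref{main} in the domain $B_{3r}(z)$ to the points $z\pm h$, and letting $h\to0$, we obtain
\[
|Du_j(z)|\le|Du(z)|+18n\eta/\alpha.
\]
Thus $\limsup_j|Du_j|\le|Du|$ almost everywhere. By the uniform bound and Fatou's lemma,
\[
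\limsup_{j\to\infty}\int_B|Du_j|^2\,dx\le\int_B|Du|^2\,dx.
\]
Combined with the weak convergence, this gives $Du_j\to Du$ in $L^2(B)$. The uniform bound extends the convergence to every finite $q$.
\end{proof}

\begin{remark}
The uniform convergence of the value functions for continuous boundary data, and the identification of their limit, are the subject of \cite[Appendix B]{ALP} and are not reproved here. We only note a point of normalization. The mean square of the random radius is $\eps^2/3$, so the second order expansion of \eqref{dpp} yields a multiple of the operator $\frac{\beta}{n+2}\Delta+\frac\alpha3\Delta^N_\infty$, where $\Delta_\infty^N$ is the normalized infinity Laplacian. This is a multiple of the normalized $p$-Laplacian when $\alpha=3(p-2)/(n+3p-4)$, whereas $\alpha=(p-2)/(n+p)$ corresponds to the exponent $(p+4)/3$. Our results hold for every $\alpha\in(0,1)$.
\end{remark}

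\appendix

\section{Solutions of the DPP and the value of the game}\label{app}

The following argument is that of Luiro, Parviainen and Saksman \cite{LPS14}, which was adapted to random step sizes in \cite[Appendix A]{ALP}.

\begin{proof}[Proof of Lemma \ref{lem:value}]
\textbf{Step 1: A solution exists.}
For a bounded Borel function $v$ on $\Om_\eps$, let $Tv$ be the right hand side of \eqref{dpp} for $v$ in $\Om$, and let $Tv=F$ on $\Gamma_\eps$. The supremum and the infimum of $v$ over $B_s(x)$ are semicontinuous in $(x,s)$, so $Tv$ is Borel. The operator $T$ preserves order and does not increase uniform distances.

Starting from $v_0\equiv\inf F$, the iterates $v_{j+1}=Tv_j$ increase to a Borel function $v\le\sup F$. Put $M_j=\sup(v-v_j)$. For $k\ge j$ we have
\[
v_{k+1}-v_{j+1}\le\alpha M_j+\frac{\beta}{|B_\eps(0)|}\int_{\Om_\eps}(v-v_j)\,dx.
\]
Letting $k\to\infty$, we see that $M_{j+1}$ obeys the same bound. The integral tends to zero by dominated convergence, so $\lim M_j\le\alpha\lim M_j$. Hence $v_j\to v$ uniformly, and $Tv=v$.

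\smallskip
\noindent\textbf{Step 2: Every solution is the value.}
Let $v$ be any solution with $v=F$ on $\Gamma_\eps$. Since $\Om$ is bounded, there is an $N$ such that $N$ consecutive noise steps, each increasing the first coordinate by at least $\eps/2$, end the game. The probability of such a run is positive and independent of the past. Thus $\tau<\infty$ almost surely, whatever the strategies.

Choose points $y_i\in\Om_\eps$, $i\ge1$, such that the pairs $(y_i,v(y_i))$ are dense in the graph of $v$, and fix $\eta>0$. When Player II wins round $k$ with radius $s$, let him move to the first $y_i\in B_s(x_{k-1})$ with
\[
v(y_i)<\inf_{B_s(x_{k-1})}v+\eta2^{-k}.
\]
Such a point exists because the ball is open, and this strategy is Borel. Against any strategy of Player I, the DPP gives
\[
\E[v(x_{k\wedge\tau})]\le\E[v(x_{(k-1)\wedge\tau})]+\eta2^{-k}.
\]
Summing over $k$ and using bounded convergence, we get $\E[F(x_\tau)]\le v(x_0)+\eta$. In the same way, Player I can guarantee $\E[F(x_\tau)]\ge v(x_0)-\eta$. Since $\eta$ is arbitrary and $\sup\inf\le\inf\sup$, the value at $x_0$ exists and equals $v(x_0)$. In particular, $v$ is unique.
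\end{proof}

\end{document}
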